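\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}
\title{Sharp rigidity and extreme fluctuations of the\\ higher order Airy point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
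\maketitle

\begin{abstract}
We study the largest fluctuations of the points $x_1<x_2<\cdots$ of the determinantal process with the higher order Airy kernel. If $\mu$ denotes the asymptotic mean of the counting function, we prove that
$\limsup_{k}(\pi|\mu(x_k)-k|-\ln k)/\ln\ln k=-1/4$ almost surely. We also prove that the maximal deviation of the counting function, after a centring with a $\frac34\ln\ln$ correction, converges in law to a Gumbel variable shifted by the logarithm of the mass of a critical Gaussian multiplicative chaos. Both results hold for every order and all values of the parameters, and appear to be new even for the Airy process. The main tool is a comparison theorem for a general class of kernels. On a macroscopic window, the unfolded process is close in total variation to the circular unitary ensemble weighted by a polynomial in the determinant and finitely many traces. It follows that the extreme value law is universal in this class.
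\end{abstract}

\section{Introduction}
Fix $n\in\mathbb N$ and $\tau_1,\ldots,\tau_{n-1}\in\RR$, and put
\begin{equation}\label{QA}
Q(p)=p^{2n}+\sum_{j=1}^{n-1}(-1)^{n+j}\tau_jp^{2j},\qquad \Theta(p)=\int_0^pQ,\qquad
\A(x)=\frac1{2\pi}\int \e^{i(xp-\Theta(p))}\dd p,
\end{equation}
where the contour runs from $-\infty\e^{\pi i/(4n+2)}$ to $\infty\e^{-\pi i/(4n+2)}$. The subject of this paper is the higher order Airy kernel
\begin{equation}\label{kernel}
K(x,y)=\int_0^\infty \A(x-s)\A(y-s)\,\dd s .
\end{equation}
This is the kernel $K_n(-x,-y)$ of \cite{CCG,XHXZZ}. For $n=1$ we have $\A(x)=\mathrm{Ai}(-x)$, and $K$ is the reflected Airy kernel. The kernels with $n\ge2$ arise at multicritical edges, for the momenta of trapped fermions \cite{LMS} and for Schur measures \cite{BBW}, and their gap probabilities are governed by the Painlev\'e II hierarchy \cite{CCG}.

The kernel \eqref{kernel} defines a determinantal process $x_1<x_2<\cdots$. Let $\mathcal N(x)$ be the number of points in $(-\infty,x]$. For large $x$, let $p(x)$ be the positive root of $Q(p)=x$ and set
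\begin{equation}\label{mu}
\mu(x)=\frac{xp(x)-\Theta(p(x))}{\pi}\sim\frac{2n}{(2n+1)\pi}\,x^{\frac{2n+1}{2n}}.
\end{equation}
We extend $\mu$ in any way to an increasing diffeomorphism of $\RR$ onto $(0,\infty)$. From the asymptotics of the deformed Fredholm determinant, Xia, Hao, Xu, Zhang and Zhao \cite[Corollary 2.7]{XHXZZ} deduced that
\begin{equation}\label{mean}
\E\,\mathcal N(x)=\mu(x)+o(1),\qquad \Var\mathcal N(x)=\frac{\ln\mu(x)}{2\pi^2}+O(1),\qquad x\to+\infty,
\end{equation}
and that, for each $\epsilon>0$,
\begin{equation}\label{old}
\lim_{k_0\to\infty}\PP\Big(\sup_{k\ge k_0}\frac{|\mu(x_k)-k|}{\ln k}\le\frac1\pi+\epsilon\Big)=1 .
\end{equation}
(Their function $\mu$ differs from \eqref{mu} by $o(1)$; see \cite[Lemma 4.2]{XHXZZ}.) Bounds of the form \eqref{old} go back to Charlier and Claeys \cite{CC}, who treated the Airy and Bessel processes among others. They come from a first moment argument, which does not show that the constant is optimal and does not give the lower order terms.

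More is known for other models. The leading order of the maximal deviation was found in \cite{CFLW} for unitary invariant ensembles, in \cite{BLZ} for Wigner matrices and $\beta$-ensembles, and in \cite{HP} for the $\mathrm{Sine}_\beta$ process. For the circular unitary ensemble (CUE) of size $N$, Fyodorov, Hiary and Keating \cite{FHK} predicted that the maximum of the logarithm of the characteristic polynomial converges in law after subtracting
\begin{equation}\label{mN}
m(N)=\ln N-\tfrac34\ln\ln N .
\end{equation}
The leading order was proved in \cite{ABB}, tightness by Chhaibi, Madaule and Najnudel \cite{CMN}, and convergence to a randomly shifted Gumbel law by Paquette and Zeitouni \cite{PZ}. These results cover the imaginary part, which is the counting function. See \cite{LNPZ} for recent work on the mass of the associated critical chaos, and \cite{AZ} for second order asymptotics for random Jacobi matrices. The results of \cite{CMN,PZ,AZ} rest on recurrences with independent coefficients. We know of no such structure for the kernel \eqref{kernel} when $n\ge2$.

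Our aim is to find the sharp form of \eqref{old}, both almost surely and in distribution. As we will see, the two answers differ in the second order term. The proofs use the kernel alone, and the distributional result extends to a general class of determinantal processes.

\section{Main results}
Throughout, $\la\cdot,\cdot\ra$ is the pairing of a distribution with a test function, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms, $\TT=\RR/2\pi\mathbb Z$, and $\alpha=1/(2n+1)$.

\subsection{Sharp rigidity}
\begin{thm}\label{thm:LIL}
For every $n\in\mathbb N$, all $\tau_1,\ldots,\tau_{n-1}\in\RR$ and either choice of sign, we have almost surely
\begin{equation}\label{LIL}
\limsup_{k\to\infty}\frac{\pm\pi(k-\mu(x_k))-\ln k}{\ln\ln k}=-\frac14 .
\end{equation}
\end{thm}

\begin{rem}
Thus \eqref{old} remains true for $\epsilon=0$ and fails for every $\epsilon<0$. For the Airy process, the inequality
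\[
\big|x_k-(3\pi k/2)^{2/3}\big|>(3\pi k/2)^{-1/3}(\ln k-a\ln\ln k)
\]
almost surely holds for finitely many $k$ if $a<\frac14$ and for infinitely many $k$ if $a>\frac14$. A similar gap between almost sure and typical second order terms was found for branching random walks by Hu and Shi \cite{HS}.
\end{rem}

\subsection{The limit law of the maximal deviation}
Fix an even probability density $\phi\in C_c^\infty(\RR)$ with $\iint\ln|s-t|\phi(s)\phi(t)\dd s\dd t=0$, and let $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$. For a random distribution $X$ on $\TT$ or on an open interval, define the measure
\begin{equation}\label{chaos}
Z^X(\dd\theta)=\lim_{\gamma\uparrow2}\frac1{2-\gamma}\lim_{\varepsilon\downarrow0}\varepsilon^{\gamma^2/4}\e^{\gamma(X*\phi_\varepsilon)(\theta)}\dd\theta,
\end{equation}
whenever the limits exist vaguely in probability. They do exist for the centred Gaussian field on $\TT$ with covariance
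\begin{equation}\label{covT}
\E\,X(\theta)X(\theta')=-\tfrac12\ln|\e^{i\theta}-\e^{i\theta'}| .
\end{equation}
In that case $Z^X$ is a constant multiple of the critical Gaussian multiplicative chaos. It is finite, has no atoms and charges every arc; see \cite{DRSV,APS,Pow}. It is clear from \eqref{chaos} that existence is a local property, that it is preserved by an absolutely continuous change of law, and that $Z^{X+f}=\e^{2f}Z^X$ for any random continuous function $f$.

Let $\mathcal X$ be the centred Gaussian field on $(0,\infty)$ with covariance
\begin{equation}\label{covA}
\E\,\mathcal X(s)\mathcal X(t)=\frac12\ln\frac{s^\alpha+t^\alpha}{|s^\alpha-t^\alpha|}.
\end{equation}

\begin{thm}\label{thm:law}
There is a constant $\mathsf c\in(0,\infty)$, independent of $n$ and of $\tau_1,\ldots,\tau_{n-1}$, with the following property. If
\[
M^\pm(x)=\sup_{s\le x}\big\{\pm\pi(\mathcal N(s)-\mu(s))\big\}-\ln\mu(x)+\tfrac34\ln\ln\mu(x),
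\]
then, for all $y_+,y_-\in\RR$,
\begin{equation}\label{law}
\lim_{x\to+\infty}\PP\big(M^+(x)\le y_+,\ M^-(x)\le y_-\big)=\E\exp\Big(-4\pi^2\mathsf c\sum_\pm\e^{-2y_\pm}Z^{\pm\mathcal X}((0,1])\Big).
\end{equation}
The masses $Z^{\pm\mathcal X}((0,1])$ are almost surely positive and finite.
\end{thm}

\begin{rem}
Taking $y_+=y_-$ gives the limit law of $\sup_{s\le x}|\mathcal N(s)-\mu(s)|$. The limit does not depend on the $\tau_j$, and depends on $n$ only through \eqref{covA}. The constant $\mathsf c$ is that of the CUE, and we do not evaluate it.
\end{rem}

\subsection{Comparison with the CUE and universality}
Let $I$ be a compact interval of length less than $2\pi$, which we also view as an arc of $\TT$. For a $2\times2$ matrix of kernels $R=(R^{\sigma\sigma'})_{\sigma,\sigma'=\pm}$ on $I$, put
\[
S_N(\theta,\theta')=\frac{\sin(N(\theta-\theta')/2)}{\pi(\theta-\theta')},\qquad
R^{[N]}(\theta,\theta')=\sum_{\sigma,\sigma'=\pm}\e^{iN(\sigma\theta-\sigma'\theta')/2}R^{\sigma\sigma'}(\theta,\theta').
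\]
We call a sequence $\PP_N$ of determinantal processes on $I$ \emph{admissible} if their kernels have the form $S_N+R_N^{[N]}$, where $R_N$ converges in trace norm. The window contains about $N|I|/2\pi$ points. The perturbation need not be small or Hermitian. We will see that the unfolded kernel \eqref{kernel} is admissible.

Let $\UU_N$ be the law of a Haar distributed $N\times N$ unitary matrix $U$. Its eigenangles $\theta_1,\ldots,\theta_N$ form the CUE. We write $p_k=\Tr U^k$ and $\omega_N=\det(-U)$.

\begin{thm}\label{thm:comp}
\textup{(a)} Let $\PP_N$ be admissible and $\epsilon>0$. There is a polynomial $\Phi$ in $\omega_N^{\pm1}$ and finitely many of the $p_k,\bar p_k$, with coefficients independent of $N$, such that
\[
\limsup_{N\to\infty}\ \sup_F\Big|\int F\,\dd\PP_N-\int F\,\Phi\,\dd\UU_N\Big|\le\epsilon .
\]
Here $F$ ranges over all measurable functions of the configuration in $I$ with $|F|\le1$.

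\textup{(b)} For all $L>0$ and $\epsilon\in(0,1)$ there are $\delta,C>0$ with the following property. Let $\PP_N$ have kernel $S_N+R^{[N]}$, where $R$ is analytic and bounded by $L$ for complex $|\theta|,|\theta'|<1/L$. Then every event $E$ determined by the points in $[-\delta,\delta]$ satisfies
\[
\PP_N(E)\le C\big(\UU_N(E)+2^{-N}\big)^{1-\epsilon}.
\]
\end{thm}

Fix $\psi\in C_c^\infty(I^\circ)$ with $\int\psi=1$. The centred counting function $Y_N$ of a configuration $\{\theta_j\}$ in $I$ is defined by
\begin{equation}\label{YN}
Y_N'=\pi\sum_j\delta_{\theta_j}-\frac N2,\qquad \la Y_N,\psi\ra=0 .
\end{equation}

\begin{thm}\label{thm:univ}
Let $\PP_N$ be admissible and let $J\subset I^\circ$ be a compact interval of positive length. Then $(Y_N,\ \sup_JY_N-m(N),\ \sup_J(-Y_N)-m(N))$ converges in law in $H^{-1}(I^\circ)\times\RR^2$ to a limit $(Y,M^+,M^-)$. The law of $Y$ is absolutely continuous with respect to that of $X|_{I^\circ}-\la X,\psi\ra$, with $X$ as in \eqref{covT}, and
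\begin{equation}\label{univ}
\PP(M^+\le y_+,\ M^-\le y_-\mid Y)=\exp\Big(-\mathsf c\sum_\pm\e^{-2y_\pm}Z^{\pm Y}(J)\Big),
\end{equation}
where $\mathsf c$ is the constant of Theorem \ref{thm:law}.
\end{thm}

\begin{rem}
Kernels have been compared with the CUE kernel before on shrinking windows, where the difference tends to zero; see \cite{BAB,MM}. On a macroscopic window it does not, and the two laws stay different. Part (a) combines two classical ideas: the expression of Toeplitz minors through symmetric functions \cite{BD}, and the density of positive frequency functions on an arc, known in quantum field theory as the Reeh--Schlieder property.
\end{rem}

The paper is organized as follows. In Section \ref{sec:pert} we study perturbations of the CUE kernel and prove Theorem \ref{thm:comp}. In Section \ref{sec:CUE} we find the law of the extremes of the CUE conditionally on the macroscopic field. Section \ref{sec:Airy} contains the asymptotic analysis of the kernel \eqref{kernel}. The remaining theorems are proved in Section \ref{sec:proofs}, and a tail estimate for the CUE is proved in Appendix \ref{app}.

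\section{Perturbations of the CUE kernel}\label{sec:pert}
The CUE is determinantal with kernel $K^U_N=\frac{\sin(N(\theta-\theta')/2)}{2\pi\sin((\theta-\theta')/2)}$. On $I$ this equals $S_N+R_U^{[N]}$, with $R_U$ analytic and independent of $N$. We will often use that a kernel which is analytic and bounded in a fixed neighborhood of $I\times I$ has trace norm at most a constant times its supremum.

Let
\begin{equation}\label{XN}
X_N(\theta)=\sum_{j=1}^N\Im\ln(1-\e^{i(\theta_j-\theta)})=-\Im\sum_{k\ge1}\frac{p_k\e^{-ik\theta}}{k}.
\end{equation}
For the CUE we have $Y_N=X_N-\la X_N,\psi\ra$ on $I$. By \cite{DS} and the bound $\E|p_k|^2\le k$, $X_N$ converges in law in $H^{-1}(\TT)$ to the field $X$ of \eqref{covT}. Normalized Toeplitz determinants increase to their strong Szeg\H{o} limit \cite[Chapter 6]{Sim}. Hence, for smooth real $\chi$,
\begin{equation}\label{szego}
\E\,\e^{\la X_N,\chi\ra}\le\E\,\e^{\la X,\chi\ra},\qquad\text{and consequently}\qquad \E\,\e^{|p_k|^2/2k}\le2 .
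\end{equation}
In particular, any fixed polynomial in the $p_k,\bar p_k,\omega_N^{\pm1}$ is uniformly integrable.

\subsection{Complex determinantal measures}
\begin{lemma}\label{lem:TV}
Let $0\le K_0\le1$ and $B$ be trace class operators on $L^2(\Lambda)$, where $\Lambda$ is a finite union of intervals. There is a unique complex measure $\mathsf P[K_0+B]$ on finite configurations in $\Lambda$ such that
\[
\int\prod_j(1+g(\theta_j))\,\dd\mathsf P[K_0+B]=\det(1+g(K_0+B))\qquad\text{whenever }|1+g|\le1 .
\]
It depends holomorphically on $B$, and its total variation is at most $\e^{4\|B\|_1}$. On each ball $\|B\|_1\le r$ it is Lipschitz in $B$, with a constant depending only on $r$.
\end{lemma}

\begin{proof}
Uniqueness holds because the generating functional determines the measure. Suppose first that $K_0$ and $B$ have finite rank. Write $K_0=VV^*$ with $V:\mathbb C^a\to L^2$, $\|V\|\le1$, and $B=B_1B_2^*$ with $B_j:\mathbb C^b\to L^2$, $\|B_j\|_2^2=\|B\|_1$. Define operators on $\mathbb C^{a+b}$ by
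\[
F=\begin{pmatrix}V&B_1\\(1-V^*V)^{1/2}&0\\-B_2^*V&1\\B_2^*V&0\\0&B_1\end{pmatrix},\qquad
G=\begin{pmatrix}V&B_2\\(1-V^*V)^{1/2}&0\\-B_1^*V&1\\-B_1^*V&0\\0&-B_2\end{pmatrix}.
\]
We regard their columns $F_i,G_i$ as functions on the disjoint union of $\Lambda$ (the first row) and an auxiliary measure space. Multiplying out gives $G^*F=1$. Also $\Tr F^*F\le a+b+4\|B\|_1$, so $\det F^*F\le\e^{4\|B\|_1}$, and likewise for $G$.

Consider the measure on $a+b$ points with density $\frac1{(a+b)!}\det(F_i(\theta_j))\overline{\det(G_i(\theta_j))}$. By the Cauchy--Schwarz inequality and Andr\'eief's identity, its total variation is at most $\e^{4\|B\|_1}$. For $g$ supported on $\Lambda$, its generating functional is $\det(G^*(1+g)F)=\det(1+g(K_0+B))$. Discarding the auxiliary points gives $\mathsf P[K_0+B]$.

This measure is polynomial in $B$ along complex lines, so Cauchy's estimate gives the Lipschitz bound. We may therefore extend it by continuity to all trace class $B$. For general $K_0$, move the tail of its spectral decomposition into $B$ and let the trace norm of the tail tend to zero.
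\end{proof}

\subsection{Perturbations with a polynomial density}
To four functions $G^{\sigma\sigma'}(z,w)$ we associate the kernels
\begin{equation}\label{RG}
R_G^{\sigma\sigma'}(\theta,\theta')=\frac1{2\pi}\e^{i(\sigma\theta+\sigma'\theta')/2}\,G^{\sigma\sigma'}(\e^{i\sigma\theta},\e^{i\sigma'\theta'}).
\end{equation}

\begin{lemma}\label{lem:ph}
Let $G^{\sigma\sigma'}=\sum_{0\le l,k<N}c^{\sigma\sigma'}_{lk}z^lw^k$. On configurations in $I$ we have $\mathsf P[K_N^U+R_G^{[N]}]=\Phi\,\UU_N$, where $\Phi$ is a polynomial in $\omega_N^{\pm1},p_k,\bar p_k$ whose coefficients depend only on $G$. If $|c_{lk}^{\sigma\sigma'}|\le C_1(\rho/4)^{l+k}$ with $0<\rho<1$, then
\begin{equation}\label{Phibound}
|\Phi|\le C(C_1,\rho)\,\e^{10W^2},\qquad W=\sum_{k\ge1}\frac{\rho^k|p_k|}{k}.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\mathsf f^\sigma_l=(2\pi)^{-1/2}\e^{i\sigma(N+1+2l)\theta/2},\qquad \mathsf e^\sigma_k=(2\pi)^{-1/2}\e^{i\sigma(N-1-2k)\theta/2}.
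\]
Then $\mathsf e^+_k=\mathsf e^-_{N-1-k}$, $K_N^U=\sum_{k<N}\mathsf e^-_k\otimes\overline{\mathsf e^-_k}$ and $R_G^{[N]}=\sum c^{\sigma\sigma'}_{lk}\,\mathsf f^\sigma_l\otimes\overline{\mathsf e^{\sigma'}_k}$. Hence $K^U_N+R_G^{[N]}=\sum_k\mathsf g_k\otimes\overline{\mathsf e_k^-}$, where $\mathsf g_k-\mathsf e_k^-$ is a linear combination of the $\mathsf f^\sigma_l$. The families $\mathsf g_k$ and $\mathsf e^-_k$ are biorthogonal on a full period. By Andr\'eief's identity, the corresponding complex measure has density $\Phi=\det(\mathsf g_k(\theta_j))/\det(\mathsf e^-_k(\theta_j))$ with respect to $\UU_N$.

On the set $\{\theta_1,\ldots,\theta_N\}$, each $\mathsf f^\sigma_l$ is a linear combination of $\mathsf e_0^-,\ldots,\mathsf e_{N-1}^-$. Let $\mathsf T^{\sigma'\sigma}_{kl}$ be the coefficient of $\mathsf e^{\sigma'}_k$ in this combination. Then $\Phi=\det(1+c\mathsf T)$. To compute $\mathsf T$, write
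\[
\det(1-zU)=\exp\Big(-\sum_{k\ge1}\frac{p_kz^k}k\Big)=\sum_ra_rz^r,\qquad \frac1{\det(1-zU)}=\sum_rb_rz^r .
\]
The $a_r,b_r$ are universal polynomials in the $p_k$, and $\det(z-U)=\sum a_rz^{N-r}=\omega_N\sum\bar a_rz^r$. The remainder of $z^{N+l}$ modulo $\det(z-U)$ is $z^{N+l}-\det(z-U)\sum_{r\le l}b_rz^{l-r}$. Reading off the coefficients of $z^{N-1-k}$ and $z^k$, with $a_r=0$ for $r<0$, we get
\[
\mathsf T^{++}_{kl}=\overline{\mathsf T^{--}_{kl}}=-\sum_{r\le l}b_ra_{k+l+1-r},\qquad
\mathsf T^{-+}_{kl}=\overline{\mathsf T^{+-}_{kl}}=-\omega_N\sum_{r\le l}b_r\bar a_{k-l+r}.
\]
This proves the first claim.

By Cauchy's estimate, $|a_r|,|b_r|\le\rho^{-r}\e^W$, so $|\mathsf T^{\sigma'\sigma}_{kl}|\le(l+1)\rho^{-k-l-1}\e^{2W}$. Multiply the $(l,l')$ entries of $c\mathsf T$ by $(\rho/2)^{l'-l}$. This does not change $\Phi$, and the entries are now at most $C2^{-l-l'}(l'+1)\e^{2W}$. Hadamard's inequality gives $|\Phi|\le\prod_{l\ge0}(1+C2^{-l}\e^{2W})^2$, and \eqref{Phibound} follows.
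\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
(a) Let $R=\lim R_N$. Since $I$ is a proper arc, polynomials in $\e^{i\theta}$ are dense in $L^2(I)$ by Runge's theorem, and so are polynomials in $\e^{-i\theta}$. Therefore $R-R_U$ is a trace norm limit of kernels $R_G$ with $G$ polynomial. Multiplication by $\e^{\pm iN\theta/2}$ preserves trace norms, so the claim follows from Lemmas \ref{lem:TV} and \ref{lem:ph}.

(b) Near the origin, write $R-R_U=R_G$, where $G$ is analytic and bounded for $|z-1|,|w-1|<r_0$. Both $r_0$ and the bound depend only on $L$. Put
\[
G_s(z,w)=G(1+s(z-1),1+s(w-1)),\qquad \Pi(s)=\mathsf P\big[K_N^U+R_{G_s}^{[N]}\big](E),
\]
so that $\Pi(1)=\PP_N(E)$. Let $\delta$ be small. For $|s|\le s_1:=r_0/(4\delta)$, the kernel $R_{G_s}$ is analytic and bounded for $|\theta|,|\theta'|\le2\delta$. By Lemma \ref{lem:TV}, $\Pi$ is analytic and $|\Pi|\le C$ in this disc.

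Let $q=2/\epsilon$. By \eqref{szego} and Jensen's inequality, we can choose $\rho$ so small that $\E\,\e^{10qW^2}\le2$ for all $N$. There is $s_0=s_0(L,\epsilon)\in(0,1)$ such that, for $|s|\le s_0$, the function $G_s$ is analytic and bounded for $|z|,|w|\le4/\rho$. Its Taylor coefficients are then $O((\rho/4)^{l+k})$, and deleting those with $\max(l,k)\ge N$ changes the kernel by $O(2^{-N})$ in trace norm. Lemmas \ref{lem:TV} and \ref{lem:ph} and H\"older's inequality give
\[
|\Pi(s)|\le C\big(\UU_N(E)+2^{-N}\big)^{1-\epsilon/2},\qquad |s|\le s_0 .
\]
Choose $\delta$ so small that $\ln(1/s_0)/\ln(s_1/s_0)\le\epsilon/2$. Hadamard's three circles theorem now bounds $\Pi(1)$ as required. \qed

\medskip
We also need a variant of (a) for several arcs.

\begin{pro}\label{pro:arcs}
Let $I_1,\ldots,I_r$ be disjoint closed arcs, let $U_1,\ldots,U_r$ be independent Haar matrices of size $N$, and let $\epsilon>0$. There is a polynomial $\Phi$ in the variables $\omega_N^{\pm1},p_k,\bar p_k$ of these matrices, independent of $N$, with the following property. For large $N$, the law of the CUE in $\bigcup I_i$ is within $\epsilon$ in total variation of the image of $\Phi\,\UU_N^{\otimes r}$ under the map that keeps the eigenangles of $U_i$ in $I_i$.
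\end{pro}

\begin{proof}
The off-diagonal blocks of $K_N^U$ on $\bigcup I_i$ have the form $R^{[N]}$, with $R$ analytic and independent of $N$. Approximate each block as in (a). Then repeat the first part of the proof of Lemma \ref{lem:ph} on the disjoint union of $r$ circles, starting from the direct sum of $r$ copies of $K_N^U$. The unperturbed determinant vanishes unless each circle carries $N$ points, the matrix $\mathsf T$ is block diagonal, and again $\Phi=\det(1+c\mathsf T)$.
\end{proof}

\section{Extremes of the CUE given the macroscopic field}\label{sec:CUE}
We use the following result of \cite{CMN} (tightness) and \cite{PZ} (convergence) on the imaginary part of the logarithm of the characteristic polynomial:
\begin{equation}\label{input}
\sup\nolimits_\TT X_N-m(N)\ \text{ converges in law to a finite random variable.}
\end{equation}
The same limit holds for $-X_N$, since $-X_N(-\theta)$ has the same law as $X_N(\theta)$. To apply Theorem \ref{thm:comp} we need a conditional version, in which the random shift is a local function of $X$.

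\begin{pro}\label{pro:CUE}
There is $\mathsf c\in(0,\infty)$ such that, for every closed arc $J$, the vector $(X_N,\ \omega_N,\ \sup_JX_N-m(N),\ \sup_J(-X_N)-m(N))$ converges in law to $(X,\omega,M^+,M^-)$, where
\[
\PP(M^+\le y_+,\ M^-\le y_-\mid X,\omega)=\exp\Big(-\mathsf c\sum_\pm\e^{-2y_\pm}Z^{\pm X}(J)\Big).
\]
\end{pro}

A Poisson description of the extremes, with intensity defined through Verblunsky coefficients, is already contained in \cite{PZ}. We derive the proposition from \eqref{input} by characterizing subsequential limits through their invariance properties. This strategy is in the spirit of \cite{BL} and of Shamov's characterization of subcritical chaos \cite{Sha}.

\subsection{A tail bound and a change of variables}
\begin{lemma}\label{lem:tail}
There is an absolute constant $C$ such that, for every arc $b$ of length $|b|\in(0,2\pi]$, all $N\ge N_0(|b|)$ and all $y\ge1$,
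\[
\UU_N\big(\sup\nolimits_bX_N>m(N)+y\big)\le C|b|\big(y+\sqrt{\ln(2\pi/|b|)}\big)\e^{-2y}.
\]
\end{lemma}
The proof is in Appendix \ref{app}. The next lemma uses the change of variables of Johansson \cite{Joh}. Let $(f,g)_*=4\sum_{k\in\mathbb Z}|k|\hat f_k\hat g_{-k}$ be the Cameron--Martin inner product of $X$.

\begin{lemma}\label{lem:transport}
Let $f$ be smooth and real with mean zero, and let $\|f\|_{C^6}/N$ be small. Apply the map $\mathcal T(\theta)=\theta-2f(\theta)/N$ to every point. The function \eqref{XN} of the new configuration satisfies
\begin{equation}\label{shift}
X_N^{\mathcal T}(\mathcal T\theta)=X_N(\theta)+f(\theta)-\frac1N\sum_jf(\theta_j).
\end{equation}
Moreover, $\UU_N(\mathcal TE)=\E[\mathcal J\mathbf 1_E]$ for every event $E$, where
\begin{equation}\label{jac}
\ln\mathcal J=-(X_N,f)_*-\tfrac12(f,f)_*+O\big(N^{-1}(1+\|f\|_{C^6})^3(1+\|X_N\|_{H^{-1}})^2\big).
\end{equation}
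\end{lemma}

\begin{proof}
Formula \eqref{shift} follows from $\Im\ln(1-\e^{ia})=(a-\pi)/2$ for $0<a<2\pi$. The CUE density is proportional to $\prod_{j\ne l}|\e^{i\theta_j}-\e^{i\theta_l}|$. Hence $\ln\mathcal J=\sum_{j,l}\ell(\theta_j,\theta_l)$, the diagonal terms giving $\ln\mathcal T'(\theta_j)$, where
\[
\ell(\theta,\theta')=\ln\frac{\sin\frac{\mathcal T\theta-\mathcal T\theta'}2}{\sin\frac{\theta-\theta'}2}
=-\frac{f(\theta)-f(\theta')}{N\tan\frac{\theta-\theta'}2}-\frac{(f(\theta)-f(\theta'))^2}{2N^2\sin^2\frac{\theta-\theta'}2}+O\Big(\frac{\|f\|_{C^6}^3}{N^3}\Big)
\]
in $C^4(\TT^2)$. Insert $\sum\delta_{\theta_j}=\frac N{2\pi}+\frac1\pi X_N'$. Integrating the first term against $\frac N{2\pi}\dd\theta'$ gives the conjugate function $\tilde f$, which has mean zero. So this term contributes $\frac2\pi\la X_N',\tilde f\ra=-(X_N,f)_*$. The second term, integrated against the constant density in both variables, gives $-\frac12(f,f)_*$. All other contributions are within the stated error.
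\end{proof}

\subsection{Subsequential limits}
Let $w_N^\pm$ be the upper semicontinuous version of $\pm X_N-m(N)$. The upper semicontinuous functions $\TT\to[-\infty,\infty]$ form a compact metrizable space \cite{Ver}, in which $w_N\to w$ means that
\[
\limsup_N\sup\nolimits_Fw_N\le\sup\nolimits_Fw\quad(F\text{ compact}),\qquad \liminf_N\sup\nolimits_Ow_N\ge\sup\nolimits_Ow\quad(O\text{ open}).
\]
Adding a continuous function, composing with a homeomorphism and restricting to an open set are continuous operations. Fix a subsequence along which $(X_N,\omega_N,w_N^+,w_N^-)$ converges in law to $(X,\omega,w^+,w^-)$.

\begin{lemma}\label{lem:sub}
\textup{(i)} The law of $(X,w^\pm)$ is rotation invariant, and $\omega$ is uniform on the unit circle and independent of $(X,w^\pm)$.

\textup{(ii)} For smooth real $f$ of mean zero and bounded measurable $F$,
\begin{equation}\label{CM}
\E\,F(X,w^\pm)=\E\big[F(X+f,w^\pm\pm f)\,\e^{-(X,f)_*-\frac12(f,f)_*}\big].
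\end{equation}

\textup{(iii)} Given $X$, the restrictions of $(w^+,w^-)$ to the interiors of disjoint closed arcs $I_1,\ldots,I_r$ are independent.
\end{lemma}

\begin{proof}
(i) Rotation invariance is inherited from the CUE. A rotation by $a/N$ multiplies $\omega_N$ by $\e^{ia}$ and does not affect the limit of the other variables.

(ii) Let $N\to\infty$ in Lemma \ref{lem:transport}. The variables $\mathcal J$ are uniformly integrable, because they are positive, have mean one and converge in law to a variable of mean one.

We note a consequence of \eqref{CM}. If a random element is unchanged by the shifts by all $f$ in a linear space, then it is independent of the family $(X,f)_*$ indexed by that space.

(iii) Choose $\psi_i\in C_c^\infty(I_i^\circ)$ of integral one. Let $Y^i$ and $v^i$ be the restrictions to $I_i^\circ$ of $X-\la X,\psi_i\ra$ and of the pair $w^\pm\mp\la X,\psi_i\ra$. They are unchanged by the shift by any $f$ that is constant on each $I_i$, and so they are jointly independent of the corresponding variables $(X,f)_*$. In the Gaussian Hilbert space of $X$, the orthogonal complement of these variables consists of the $\la X,\chi\ra$ with $\chi\in H^{-1/2}$ supported in $\bigcup I_i$ and of integral zero on each arc. By dilation and mollification of $\chi$, this complement is generated by the $Y^i$. Therefore the conditional law of $(v^i)_i$ given $X$ equals its conditional law given $(Y^i)_i$. Applying this to a single arc and using (i), we see that the conditional law of $v^i$ given $(X,\omega)$ is a kernel $\kappa_i(Y^i,\dd v^i)$.

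Now take $r$ independent copies of the limit, read $(Y^i,v^i)$ from the $i$-th copy, and weight by a polynomial $\Phi$ as in Proposition \ref{pro:arcs}. Since $\Phi$ depends only on the copies of $(X,\omega)$, the resulting complex measure has the form $\lambda(\dd Y^1\cdots\dd Y^r)\prod_i\kappa_i(Y^i,\dd v^i)$. Such measures form a closed set in total variation, and total variation distance is lower semicontinuous under weak convergence. By Proposition \ref{pro:arcs}, the true joint law of the $(Y^i,v^i)$ has the same form.
\end{proof}

\subsection{Identification of the intensity}
Let $\eta$ be the counting measure of the points $(\theta,w^+(\theta))$ with $w^+(\theta)>-\infty$. We shall compute $\E[\eta\mid X]$.

Let $H_k=\sum_{j\le k}1/j$, and set $k_s=k$ for $s\in(H_{k-1},H_k]$. After adding independent Brownian bridges to the probability space, we have a planar Brownian motion $(B^1,B^2)$, with filtration $\F_t$, such that
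\[
X_t(\theta)=\frac1{\sqrt2}\int_0^t\big(\cos(k_s\theta)\dd B^1_s+\sin(k_s\theta)\dd B^2_s\big)
\]
is the $k$-th Fourier partial sum of $X$ when $t=H_k$. In this subsection the subscript of $X$ always denotes this time, and we condition only at the times $H_k$. For fixed $\theta$, $X_t(\theta)$ is a Brownian motion of variance $t/2$. For $A>0$ define, as in \cite{DRSV},
\[
V_t^A=t+A-X_t,\qquad \B^A_t=\{\theta:V_s^A(\theta)>0\text{ for all }s\le t\},\qquad \D_t^A=\mathbf 1_{\B_t^A}V_t^A\e^{2X_t-t}\dd\theta .
\]
Under the weight $\e^{2X_t(\theta)-t}$, the process $V^A(\theta)$ is a driftless Brownian motion. Under the weight given by the density of $\D^A_t$ it is, up to scale, a three-dimensional Bessel process. The positive martingale $\D_t^A$ converges almost surely to a measure $\D^A$, which increases with $A$ to a measure $\D$.

By Fatou's lemma, $\E[\D^A\mid\F_t]\le\D_t^A$ for all $t$. Hence, when $\theta$ is weighted by $\D^A$, the conditional law of $(V^A_t(\theta))_{t\ge s}$ given $\F_s$ is dominated by $\D_s^A(\dd\theta)$ times the Bessel law. A Bessel process is $o(t)$, and if started at $z+a$ it stays above $a$ with probability $z/(z+a)$. Applying this to $\D^{A+a}$ and letting $a\to\infty$, we obtain
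\begin{equation}\label{Dfacts}
X_t(\theta)/t\to1\quad\text{for $\D$-a.e.\ }\theta,\qquad\qquad \E[\mathbf 1_{\B^A_\infty}\D\mid\F_s]\le\D_s^A .
\end{equation}

\begin{lemma}\label{lem:barrier}
The events $\Omega_A=\{\B_\infty^A=\TT\}$ satisfy $\PP(\Omega_A)\to1$ as $A\to\infty$.
\end{lemma}

\begin{proof}
Cover $\TT$ by $O(\e^j)$ arcs $b$ of length $\e^{-j}$, with centres $\theta_b$. Let $\Delta$ be the supremum of $|X_t(\theta)-X_j(\theta_b)|$ over $t\in[j,j+1]$ and $\theta\in b$. If $V^A$ first vanishes during $[j,j+1]$ at a point of $b$, then $V^A(\theta_b)$ is positive before time $j$ and $V_j^A(\theta_b)\le\Delta$.

Let $\hat\PP$ be the law weighted by $\e^{2X_j(\theta_b)-j}$. Under $\hat\PP$, the Gaussian process defining $\Delta$ has bounded mean, and its canonical metric is $O(|t-t'|^{1/2}+\e^j|\theta-\theta'|)$. So $\Delta$ has Gaussian tails, uniformly in $j$. By the reflection principle and H\"older's inequality, the probability that the first zero occurs in $[j,j+1]$ is at most
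\[
C\e^{-2A}\sum_{l\ge0}\e^{2l}\,\hat\PP(\Delta\ge l)^{1/4}\Big(\frac{(1+A)(1+l)}{(1+j)^{3/2}}\Big)^{3/4}.
\]
The sum over $j$ is at most $C(1+A)\e^{-2A}$.
\end{proof}

\begin{lemma}\label{lem:dom}
We have $Z^X\le2\D$ and $\E[\eta(\dd\theta\times(y,\infty))\mid\F_\infty]\le C\e^{-2y}\D(\dd\theta)$ for all $y\in\RR$.
\end{lemma}

\begin{proof}
Subcritical chaos does not depend on the approximation \cite{Ber,Sha}. So the inner limit $Z_\gamma$ in \eqref{chaos} equals $\lim_t\e^{\gamma X_t-\gamma^2t/4}\dd\theta$. Under this weight $V^A(\theta)$ has drift $(2-\gamma)/2$, and from $z$ it stays positive with probability $1-\e^{-2(2-\gamma)z}\le2(2-\gamma)z$. Thus
\[
\E[\mathbf 1_{\Omega_A}Z_\gamma\mid\F_s]\le2(2-\gamma)\mathbf 1_{\B_s^A}V_s^A\e^{\gamma X_s-\gamma^2s/4}\dd\theta .
\]
Fatou's lemma gives $\E[\mathbf 1_{\Omega_A}Z^X\mid\F_s]\le2\D^A_s$. Let $s\to\infty$ and then $A\to\infty$ to get the first claim.

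In the same way, the second claim follows once we show that, for every open arc $O$,
\begin{equation}\label{domgoal}
\E[\mathbf 1_{\Omega_A}\eta(O\times(y,\infty))\mid\F_s]\le C\e^{-2y}\D_s^A(O),
\end{equation}
with an absolute constant $C$. Let $t=H_k$ and partition $\TT$ into $k^2$ equal arcs $b$. Then
\begin{equation}\label{count}
\eta(O\times(y,\infty))\le\liminf_{k\to\infty}\#\{b\subset O:\sup\nolimits_bw^+>y\}.
\end{equation}
Since $\Var X_t'(\theta)\le k^2$, we have $\PP(\osc_bX_t>1)\le C\e^{-k}$. By \eqref{CM}, the variable $\Gamma=\sup_b(w^+-X_t)$ is independent of $\F_t$. Fix $\theta\in b$. Lemma \ref{lem:tail}, applied to a slightly larger open arc, gives
\begin{equation}\label{onebox}
\PP\big(\Gamma+X_t(\theta)>\sqrt t+1\big)\le C|b|\sqrt t\,\e^{-2\sqrt t}.
\end{equation}

Let $g_t(x)=(\pi t)^{-1/2}\e^{-x^2/t}$ be the density of $X_t(\theta)$. Let $q(x)$ be its conditional density given $\F_s$, restricted to the event $\{\theta\in\B_t^A\}$. It vanishes unless $\theta\in\B_s^A$ and $v:=t+A-x>0$. Put $z=V_s^A(\theta)$ and $a=\sqrt t-y+2$. Girsanov's theorem and the reflection principle give, for $t\ge2s$,
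\[
q(x)\le C\e^{2X_s(\theta)-s}\,\e^{t-2x}\frac{vz}{t^{3/2}}\e^{-(v-z)^2/t},\qquad\text{while}\qquad
\e^{2a}g_t(x+a)=\frac{\e^{t-2x}}{\sqrt{\pi t}}\e^{-(v-A-a)^2/t}.
\]
Once $t$ is large in terms of $A$, $y$ and $\max V_s^A$, we have $(v-A-a)^2-(v-z)^2\le2t-v\sqrt t$ for all $v>0$. Hence
\[
q(x)\le Czt^{-1/2}\e^{2X_s(\theta)-s}\e^{2a}g_t(x+a).
\]
Integrate this against $\PP(\Gamma>y-1-x)$ and use \eqref{onebox}. We obtain
\[
\PP\big(\theta\in\B_t^A,\ \Gamma+X_t(\theta)>y-1\mid\F_s\big)\le C|b|\,\e^{-2y}\,\mathbf 1_{\B_s^A}(\theta)\,z\,\e^{2X_s(\theta)-s}.
\]
The event on the left contains $\Omega_A\cap\{\sup_bw^+>y,\ \osc_bX_t\le1\}$. Almost surely, $\osc_bX_t\le1$ for all $b$ when $k$ is large. Averaging over $\theta\in b$, summing over $b$ and applying Fatou's lemma to \eqref{count} gives \eqref{domgoal}.
\end{proof}

\begin{lemma}\label{lem:int}
There is a constant $\mathsf c\ge0$ such that $\E[\eta(\dd\theta\times(y,\infty))\mid X]=\mathsf c\,\e^{-2y}Z^X(\dd\theta)$ for all $y$.
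\end{lemma}

\begin{proof}
Let $\nu$ be either $\eta$ or $Z^X(\dd\theta)\,2\e^{-2v}\dd v$. In both cases the joint law of $\nu$ and $(X_t)$ is rotation invariant. Also, for $t=H_k$, the image of $\nu$ under $(\theta,v)\mapsto(\theta,v-X_t(\theta))$ and the process $(X_s-X_t)_{s\ge t}$ are jointly independent of $\F_t$. For $\eta$ this follows from \eqref{CM}, and for the chaos from $\e^{-2X_t}Z^X=Z^{X-X_t}$.

Put $\nu^{A,y}(\dd\theta)=\mathbf 1_{\B_\infty^A}(\theta)\,\nu(\dd\theta\times(y,\infty))$. The two properties give a deterministic function $\Xi_t$ such that
\begin{equation}\label{palm}
\E[\nu^{A,y}\mid\F_t]=\mathbf 1_{\B_t^A}(\theta)\,\Xi_t\big(A-X_t(\theta),\,y-X_t(\theta)\big)\dd\theta=:r_t(V_t^A(\theta))\,\D_t^A(\dd\theta).
\end{equation}
By Lemma \ref{lem:dom} and \eqref{Dfacts}, $r_t\le C\e^{-2y}$ almost everywhere. The left side of \eqref{palm} is a martingale, so $r_t(V_t^A)$ is a bounded martingale under the Bessel law. Its limit is measurable for the tail $\sigma$-field of a three-dimensional Brownian motion, which is trivial. Hence $r_t$ is almost everywhere equal to a constant $c(A,y)$ that does not depend on $t$, and $\E[\nu^{A,y}\mid\F_\infty]=c(A,y)\D^A$.

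Since $\nu^{A,y}$ increases with $A$, we have $c(A,y)z\le c(A+a,y)(z+a)$ for all $z,a>0$. So $c(A,y)$ increases to a finite limit $c(\infty,y)$. The middle expression in \eqref{palm} shows that $c(A+a,y+a)=\e^{-2a}c(A,y)$. Letting $A\to\infty$ and using Lemma \ref{lem:barrier}, we find
\[
\E[\nu(\dd\theta\times(y,\infty))\mid\F_\infty]=c(\infty,0)\,\e^{-2y}\D(\dd\theta).
\]
As $Z^X\ne0$, it is a positive multiple of $\D$. The claim follows by comparing the two choices of $\nu$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:CUE}}
Lemma \ref{lem:int} applies to $(X,w^+)$ and to $(-X,w^-)$, with constants $\mathsf c_+$ and $\mathsf c_-$. By \eqref{Dfacts} and its analogue for $-X$, the measures $Z^X$ and $Z^{-X}$ are mutually singular. Given $X$, the set
\[
\{\theta: w^+(\theta)>y_+\text{ or }w^-(\theta)>y_-\}
\]
is therefore a simple point process with the finite, non-atomic intensity $\sum_\pm\mathsf c_\pm\e^{-2y_\pm}Z^{\pm X}$. It has independent increments by Lemma \ref{lem:sub}(iii), so it is a Poisson process \cite[Chapter 6]{LP}.

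In particular, $\PP(\sup_\TT w^\pm\le y)=\E\exp(-\mathsf c_\pm\e^{-2y}Z^X(\TT))$. By \eqref{input}, $\mathsf c_+=\mathsf c_-$, and this constant is positive and does not depend on the subsequence. Finally, $w^\pm=-\infty$ almost surely at the endpoints of $J$, so $\sup_J$ is almost surely continuous at $w^\pm$. Thus every subsequential limit has the stated law. \qed

\section{Asymptotic analysis of the higher order Airy kernel}\label{sec:Airy}
We unfold the process by putting
\[
u_k=\mu(x_k),\qquad h(u)=\pi\big(\#\{k:u_k\le u\}-u\big),\qquad h_N(\theta)=h(N\theta/2\pi).
\]

\subsection{The unfolded kernel}
\begin{pro}\label{pro:kernel}
Let $I\subset(0,\infty)$ be a compact interval. For large $N$, the points $2\pi u_k/N$ in $I$ have kernel $S_N+R_N^{[N]}$. Here $R_N$ is analytic in a fixed complex neighborhood of $I\times I$, and $R_N=R+O(N^{-2\alpha})$ uniformly there, where
\begin{equation}\label{Rlimit}
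\frac{\sigma\delta_{\sigma\sigma'}}{2\pi i(\theta-\theta')}+R^{\sigma\sigma'}(\theta,\theta')=\e^{\frac{\pi i}4(\sigma'-\sigma)}\frac{\alpha(\theta\theta')^{(\alpha-1)/2}}{2\pi i(\sigma\theta^\alpha-\sigma'\theta'^\alpha)} .
\end{equation}
\end{pro}

\begin{proof}
Let $\mathrm D=-i\,\dd/\dd x$, so that $Q(\mathrm D)\A=x\A$. Write $\frac{Q(p)-Q(q)}{p-q}=\sum_{j+l<2n}q_{jl}p^jq^l$. For two solutions $u,v$ of this differential equation, put
\[
\mathcal W[u,v](x,y)=-i\sum q_{jl}\,\mathrm D^ju(x)\,\overline{\mathrm D^lv(\bar y)} .
\]
The equation gives $(\partial_x+\partial_y)\mathcal W=(x-y)u(x)\overline{v(\bar y)}$. Shifting the contour in \eqref{QA} downwards shows that $\A$ and its derivatives decay faster than any exponential as $x\to-\infty$. Therefore
\begin{equation}\label{CD}
K(x,y)=\frac{\mathcal W[\A,\A](x,y)}{x-y},\qquad\text{and}\qquad\mathcal W[u,v](x,x)\text{ is constant.}
\end{equation}

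Split the contour in \eqref{QA} into two contours that meet at $\infty\e^{3\pi i/(4n+2)}$. This writes $\A=\A^-+\A^+$ as a sum of two exact solutions. After the substitution $p=p(x)w$, the exponent is $-ip(x)^{2n+1}$ times a polynomial with critical points at $\pm1$, which tends to $g_0(w)=\frac{w^{2n+1}}{2n+1}-w$. We have $\Im g_0<0$ just above $(-1,1)$, on the ray $\arg w=\frac{3\pi}{4n+2}$, and on the rays $\pm(1+r\e^{\mp\pi i/(4n+2)})$, $r>0$. So each contour can be taken to descend from the single nondegenerate saddle point $w=\sigma$. The steepest descent method gives
\begin{equation}\label{WKB}
\mathrm D^j\A^\sigma(x)=\frac{(\sigma p(x))^j}{\sqrt{2\pi Q'(p(x))}}\,\e^{i\sigma(\pi\mu(x)-\pi/4)}\big(1+O(|\mu(x)|^{-1})\big)
\end{equation}
as $x\to\infty$, uniformly in a small sector around the positive axis.

Let $x(\theta)=\mu^{-1}(N\theta/2\pi)$. Near $I$, the function $p(x(\theta))$ is a constant multiple of $(N\theta)^\alpha(1+O(N^{-2\alpha}))$. By \eqref{CD} and \eqref{WKB},
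\[
\sqrt{x'(\theta)x'(\theta')}\,K(x(\theta),x(\theta'))=\sum_{\sigma,\sigma'}\e^{iN(\sigma\theta-\sigma'\theta')/2}\frac{b_N^{\sigma\sigma'}(\theta,\theta')}{\theta-\theta'},
\]
where the term $(\sigma,\sigma')$ comes from $\mathcal W[\A^\sigma,\A^{\sigma'}]$. The function $b_N^{\sigma\sigma'}$ is analytic, and up to $O(N^{-2\alpha})$ it equals $\theta-\theta'$ times the right side of \eqref{Rlimit}. On the diagonal it equals $\e^{iN(\sigma'-\sigma)\theta/2}$ times the constant $\mathcal W[\A^\sigma,\A^{\sigma'}](x,x)$. Letting $N\to\infty$ shows that this constant is exactly $\sigma\delta_{\sigma\sigma'}/2\pi i$. Hence the poles on the diagonal add up to $S_N$ exactly, and Cauchy's estimate gives the claim.
\end{proof}

Put $\kappa=1-\frac1{2n}$. From \eqref{WKB} we also get, for $j+l<2n$,
\begin{equation}\label{Kbound}
|\mathrm D^j\A(x)\,\mathrm D^l\A(y)|^2\le C\begin{cases}(x/y)^\kappa,&1\le y\le x,\\ x^\kappa\e^{y},&y\le1\le x.\end{cases}
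\end{equation}
By \eqref{CD}, the same bounds hold for $(x-y)^2K(x,y)^2$.

\subsection{Smooth linear statistics}
\begin{lemma}\label{lem:lin}
Let $\psi\in C_c^\infty(0,\infty)$ be real and $\xi_N=\la h_N,\psi\ra$. Then $\E\xi_N\to0$. For $N$ large in terms of the support of $\psi$, and all $\lambda\in\RR$,
\begin{equation}\label{linbound}
\Var\xi_N\le C\int\theta\,\psi(\theta)^2\dd\theta,\qquad
\ln\E\,\e^{\lambda(\xi_N-\E\xi_N)}\le\lambda^2\e^{2\pi|\lambda|\int|\psi|}\Var\xi_N,
\end{equation}
with $C$ independent of $\psi$. If $\int\psi=0$, then $\xi_N$ converges in law to $\la\mathcal X,\psi\ra$.
\end{lemma}

\begin{proof}
The mean tends to zero by \eqref{mean}. Up to a constant, $\xi_N=\sum_kf(x_k)$, where $f(x)=\Psi(2\pi\mu(x)/N)$ and $\Psi(\theta)=\pi\int_\theta^\infty\psi$. For large $N$, $f$ is constant on $(-\infty,2]$. Convolution with $\A$ is the unitary operator $\mathcal U=\e^{-i\Theta(\mathrm D)}$. So $K=\mathcal UP\,\mathcal U^*$ is an orthogonal projection, where $P=\mathbf 1_{(0,\infty)}$, and
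\begin{equation}\label{var}
\Var\xi_N=\|(1-K)fK\|_2^2=\frac12\iint(f(x)-f(y))^2K(x,y)^2\dd x\dd y .
\end{equation}
For $1\le y<x$ we have $(f(x)-f(y))^2\le\ln(x/y)\int_y^xsf'(s)^2\dd s$. The integral of $\ln(x/y)(x/y)^\kappa(x-y)^{-2}$ over $0<y<s<x$ is finite and independent of $s$. For $y\le1$ we use $f(y)=f(1)$ and the second bound in \eqref{Kbound}. This gives $\Var\xi_N\le C\int sf'(s)^2\dd s$, and hence the first inequality in \eqref{linbound}.

The process weighted by $\e^{\lambda\xi_N}$ is determinantal, and its kernel $K_\lambda$ is the orthogonal projection onto $\e^{\lambda f/2}\operatorname{Ran}K$ \cite{Buf}. Consequently
\begin{equation}\label{tilt}
\partial_\lambda^2\ln\E\,\e^{\lambda\xi_N}=\|(1-K_\lambda)fK_\lambda\|_2^2
=\big\|(1-K_\lambda)\e^{\lambda f/2}\,(1-K)fK\,\e^{-\lambda f/2}K_\lambda\big\|_2^2 ,
\end{equation}
which gives the second inequality.

Now let $\int\psi=0$. As in the work of Basor and Widom \cite{BW} on the case $n=1$, we pass to a Wiener--Hopf operator. Put $F(p)=\Psi(|p|^{2n+1})$. Insert Proposition \ref{pro:kernel} into \eqref{var}, and use the Riemann--Lebesgue lemma on compact sets and \eqref{Kbound} outside them. This yields
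\[
\Var\xi_N\to\frac1{8\pi^2}\iint_{\RR^2}\Big(\frac{F(p)-F(q)}{p-q}\Big)^2\dd p\dd q=\|(1-P)F(\mathrm D)P\|_2^2=\Var\la\mathcal X,\psi\ra,
\]
where the last equality follows by integration by parts.

We have $\mathcal U^*x\,\mathcal U=x+Q(\mathrm D)$. Let $\Lambda=\mu^{-1}(N/2\pi)$. A dilation, which commutes with $P$, turns $\Lambda^{-1}(x+Q(\mathrm D))$ into $\Lambda^{-1-1/2n}x+\Lambda^{-1}Q(\Lambda^{1/2n}\mathrm D)$. This operator converges to $\mathrm D^{2n}$ on Schwartz functions, and hence in the strong resolvent sense. After these conjugations $K$ becomes $P$, and $f$ converges strongly to $F(\mathrm D)$. Since the Hilbert--Schmidt norms converge, $(1-K)fK$ converges to $(1-P)F(\mathrm D)P$ in that norm. The other factors in \eqref{tilt} are self-adjoint and converge strongly, because $K_\lambda=\e^{\lambda f/2}K(1-K+K\e^{\lambda f}K)^{-1}K\e^{\lambda f/2}$.

So \eqref{tilt} converges to $\|(1-P_\lambda)F(\mathrm D)P_\lambda\|_2^2$, where $P_\lambda$ projects onto $\e^{\lambda F(\mathrm D)/2}\operatorname{Ran}P$. In Fourier variables $\operatorname{Ran}P$ is a Hardy space, and $\e^{\lambda F/2}$ is the product of an invertible outer function and a unimodular function $\upsilon$. Thus $P_\lambda=\upsilon(\mathrm D)P\upsilon(\mathrm D)^*$, and the limit does not depend on $\lambda$. This proves the Gaussian convergence.
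\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:univ}}
For the CUE, Proposition \ref{pro:CUE} shows that the triple converges jointly with $(X_N,\omega_N)$. The limit has $Y=X|_{I^\circ}-\la X,\psi\ra$, and the conditional law of $(M^+,M^-)$ given $(X,\omega)$ is \eqref{univ}, which depends only on $Y$. Call the limit law of the triple $\lambda$.

Let $\Phi_\epsilon$ be given by Theorem \ref{thm:comp}(a). By uniform integrability, the image of $\Phi_\epsilon\UU_N$ under the triple converges weakly to $\E[\Phi_\epsilon\mid Y]\,\lambda$. For two values $\epsilon,\epsilon'$, these limits are within $\epsilon+\epsilon'$ in total variation. Hence $\E[\Phi_\epsilon\mid Y]$ converges in $L^1$, as $\epsilon\to0$, to a function $\varrho(Y)$, and the law of the triple under $\PP_N$ converges weakly to $\varrho(Y)\lambda$. This measure has the stated properties. \qed

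\subsection{Proof of Theorem \ref{thm:law} and of the upper bound in Theorem \ref{thm:LIL}}
\begin{lemma}\label{lem:upper}
For each $\epsilon>0$ there are $C,c>0$ such that, for all large integers $T$ and all $y\ge0$,
\[
\PP\Big(\sup_{T/2\le u\le T}|h(u)|>m(T)+y\Big)\le C\e^{-(2-\epsilon)y}+C\e^{-cT}.
\]
\end{lemma}

\begin{proof}
Take $N=2T$ and $\epsilon'=\epsilon/10$. By Proposition \ref{pro:kernel}, we can cover $[\pi/2,\pi]$ by a fixed finite number of intervals $I$ to which Theorem \ref{thm:comp}(b) applies with exponent $1-\epsilon'$. Indeed, moving the centre of an interval to the origin only multiplies $R^{\pm\mp}_N$ by unimodular constants.

On each $I$, write $h_N=Y_N+\la h_N,\psi\ra$ with $Y_N$ as in \eqref{YN}. For the CUE, $|Y_N|\le\sup_\TT|X_N|+|\la X_N,\psi\ra|$. So Lemma \ref{lem:tail} and \eqref{szego} give $\UU_N(\sup_I|Y_N|>m(N)+y)\le C\e^{-(2-\epsilon')y}$. Apply Theorem \ref{thm:comp}(b) to this event, with $(1-\epsilon')y$ in place of $y$. Finally, $\PP(|\la h_N,\psi\ra|>\epsilon'y)\le C\e^{-2y}$ by \eqref{linbound}.
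\end{proof}

Take $T=2^j$ and $y=(\frac12+\epsilon)\ln j$ in Lemma \ref{lem:upper}, with $\epsilon$ small. The Borel--Cantelli lemma gives, almost surely,
\begin{equation}\label{LILup}
|h(u)|\le\ln u-\big(\tfrac14-o(1)\big)\ln\ln u,\qquad u\to\infty .
\end{equation}
Since $h(u_k)=\pi(k-\mu(x_k))$, it follows that $u_k\sim k$ and that the upper bound in \eqref{LIL} holds.

We turn to Theorem \ref{thm:law}. By monotonicity we may assume that $T=\mu(x)$ is an integer. Put $N=2T$, so that
\[
M^\pm(x)=\sup\nolimits_{(0,\pi]}(\pm h_N)-m(N)+\ln2+o(1).
\]
Let $J=[a,\pi]$ with $a>0$. Take $\chi\in C_c^\infty(-1,0)$ of integral one, and for large $r$ put $I=[\e^{-r},4]$ and $\psi_r(\theta)=\chi(r^{-1}\ln\theta)/(r\theta)$. By Proposition \ref{pro:kernel}, Theorem \ref{thm:univ} applies to $Y_N=h_N-\la h_N,\psi_r\ra$. By Lemma \ref{lem:lin}, $Y$ has the law of $\mathcal X-\la\mathcal X,\psi_r\ra$. In particular, $Z^{\pm\mathcal X}$ exist and charge every interval.

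Since $\int\theta\psi_r^2=O(1/r)$, Lemma \ref{lem:lin} gives $\limsup_N\E\la h_N,\psi_r\ra^2=O(1/r)$. Also $\E\la\mathcal X,\psi_r\ra^2=O(1/r)$, because \eqref{covA} is an integrable function of $\ln(s/t)$. Letting $r\to\infty$, we obtain
\begin{equation}\label{bulk}
\PP\big(\sup\nolimits_J(\pm h_N)\le m(T)+y_\pm\text{ for both signs}\big)\to\E\exp\Big(-4\mathsf c\sum_\pm\e^{-2y_\pm}Z^{\pm\mathcal X}([a,\pi])\Big).
\end{equation}

It remains to control $(0,a]$. For large $T_0$ and $T_0\le2^j\le T$, we have $m(T)-m(2^j)\ge\frac12\ln(T/2^j)$. Sum Lemma \ref{lem:upper}, with $\epsilon=1$, over the dyadic blocks between $T_0$ and $aT$. Since $\sup_{u\le T_0}|h(u)|$ is almost surely finite, we get for each fixed $y$ and small $a$
\[
\limsup_{T\to\infty}\PP\big(\sup\nolimits_{(0,a]}|h_N|>m(T)+y\big)\le C_y\sqrt a+C\e^{-cT_0}.
\]
Let $T_0\to\infty$ and $a\to0$. Then \eqref{bulk} holds with $(0,\pi]$ in place of $[a,\pi]$. The same estimate shows that $M^\pm(x)$ is tight, so the masses are finite. Finally, $\mathcal X(\pi\,\cdot)$ has the same law as $\mathcal X$, and \eqref{chaos} gives $Z^{\pm\mathcal X}((0,\pi])=\pi^2Z^{\pm\mathcal X(\pi\cdot)}((0,1])$. This proves \eqref{law}. \qed

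\subsection{Proof of Theorem \ref{thm:LIL}: completion}
Let $I=[-1,1]$, fix $\psi$ as in \eqref{YN}, and for $a>0$ define the event
\[
E_N(a)=\big\{\sup\nolimits_{[-1/2,1/2]}Y_N>m(N)+a\ln\ln N\big\}.
\]
We treat the sign $+$ in \eqref{LIL}; the other sign is handled in the same way with $-Y_N$. We bound the probability of $E_N(a)$ from below, first for the sine process and then for a suitable window of the higher order Airy process.

\begin{lemma}\label{lem:sine}
We have $\mathsf P[S_N](E_N(a))\ge(\ln N)^{-2a-o(1)}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Fix $a'>a$, and put $y=a'\ln\ln N$, $t=y^{3/2}$ and $L=\lceil\e^{10y}\rceil$. The CUE of size $LN$, dilated by $L$, has a kernel on $I$ within $O(L^{-2})$ of $S_N$ in trace norm. By Lemma \ref{lem:TV} we may work with this CUE. In undilated coordinates, write $\tilde X=X_{LN}$, $\psi_L=L\psi(L\,\cdot)$, $\tilde Y=\tilde X-\la\tilde X,\psi_L\ra$ and $J_r=[-r/L,r/L]$. By Theorem \ref{thm:univ} for the sine kernel, there is $C_1$ such that, for large $N$, with probability at least $3/4$,
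\begin{equation}\label{typ}
\sup\nolimits_{J_{1/4}}\tilde Y>m(N)-C_1,\qquad\sup\nolimits_{J_{3/4}}\tilde Y<m(N)+C_1 .
\end{equation}

We raise the field by $y$ near its maximum. Let $\vartheta_l$ run over $J_{1/4}\cap\e^{-t}\mathbb Z$, a set of at most $\e^t$ points, and put
\[
f_l(\theta)=-\frac yt\ln\big|1-(1-\e^{-t})\e^{i(\theta-\vartheta_l)}\big| .
\]
Then $(f_l,f_l)_*\le2y^2/t$, $\|f_l\|_{C^6}=N^{o(1)}$ and $\la f_l,\psi_L\ra=O(\frac yt\ln L)=O(\sqrt y)$. By \eqref{szego}, the probability that $(\tilde X,f_l)_*>2y+1$ is at most $\e^{-t-t/y}$. Hence there is an event $G$ of probability at least $1/2$ on which \eqref{typ} holds, $\|\tilde X\|_{H^{-1}}\le C$, and $(\tilde X,f_l)_*\le2y+1$ for all $l$.

Let $\mathcal T_l$ and $\mathcal J_l$ be associated with $f_l$ as in Lemma \ref{lem:transport}, for the size $LN$. On $G$, \eqref{jac} and \eqref{shift} give
\[
\mathcal J_l\ge\e^{-2y-C\sqrt y},\qquad \tilde Y^{\mathcal T_l}(\mathcal T_l\theta)=\tilde Y(\theta)+f_l(\theta)-\la f_l,\psi_L\ra+o(1).
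\]
In the second relation we used that $\mathcal T_l'\cdot\psi_L\circ\mathcal T_l-\psi_L$ is $O(N^{-1+o(1)})$ in $H^1$.

Partition $G$ into events $G_l$ such that on $G_l$ some $\theta\in J_{1/4}$ with $|\theta-\vartheta_l|\le\e^{-t}$ has $\tilde Y(\theta)>m(N)-C_1$. At such a point $f_l\ge y-1$. So the transported field exceeds $m(N)+y-C\sqrt y$ in $J_{1/2}$, and $\mathcal T_lG_l\subset E_N(a)$ for large $N$.

These sets have small overlaps. By \eqref{typ}, any maximum point $\mathcal T_l\theta$ of the (upper semicontinuous) transported field in $J_{1/2}$ has $f_l(\theta)\ge y-2C_1-2$. It therefore lies within $\e^{-t+C\sqrt y}$ of $\vartheta_l$. Thus a given configuration belongs to at most $\e^{C\sqrt y}$ of the sets $\mathcal T_lG_l$, and
\[
\UU_{LN}(E_N(a))\ge\e^{-C\sqrt y}\sum_l\E[\mathcal J_l\mathbf 1_{G_l}]\ge\e^{-2y-C'\sqrt y}.
\]
This is much larger than $L^{-2}$, and $a'>a$ is arbitrary.
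\end{proof}

\begin{lemma}\label{lem:window}
Let $0<\epsilon<\frac12$. For every large $N$ there is an integer $T_N$, with $N\le T_N\le C_\epsilon N$, such that the configuration $\{2\pi(u_k-T_N)/N\}$ belongs to $E_N(\frac12-\epsilon)$ with probability at least $(\ln N)^{-1+\epsilon}$.
\end{lemma}

\begin{proof}
With $R$ as in \eqref{Rlimit}, put
\[
R_s(\theta,\theta')=sR(\pi+s\theta,\pi+s\theta'),\qquad \Pi(s)=\mathsf P\big[S_N+R_s^{[N]}\big]\big(E_N(\tfrac12-\epsilon)\big).
\]
By Lemma \ref{lem:TV}, $\Pi$ is analytic and bounded, uniformly in $N$, in a fixed disc $|s|\le s_1$. If $T$ is an integer and $s=N/2T\le s_1$, then Proposition \ref{pro:kernel}, applied with $2T$ in place of $N$, shows that the kernel of the points $2\pi(u_k-T)/N$ on $I$ is $S_N+R_s^{[N]}$ up to $O(N^{-2\alpha})$ in trace norm. (The phases $\e^{i\pi T(\sigma-\sigma')}$ equal one.) So the probability in question is $\Pi(N/2T)+O(N^{-2\alpha})$.

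Seen from $0$, the harmonic measure of the slit $[s_0,2s_0]$ in the disc tends to one as $s_0\to0$. Given $\epsilon'>0$, the two constants theorem therefore gives, for small fixed $s_0$,
\[
\Pi(0)\le C\max_{s_0\le s\le2s_0}|\Pi(s)|^{1-\epsilon'}.
\]
By Lemma \ref{lem:sine}, $\Pi(0)\ge(\ln N)^{-1+2\epsilon-o(1)}$. For small $\epsilon'$ and large $N$, we conclude that $|\Pi(s)|\ge2(\ln N)^{-1+\epsilon}$ for some $s\in[s_0,2s_0]$. Replacing $s$ by the nearest number of the form $N/2T$ changes $\Pi$ by $O(1/N)$.
\end{proof}

Let $N_j=\lfloor\exp(j^{1+\epsilon})\rfloor$, and let $\mathcal E_j$ be the event of Lemma \ref{lem:window} for $N=N_j$. Then $\sum_j\PP(\mathcal E_j)=\infty$. The event $\mathcal E_j$ depends only on the points $x_k$ in an interval $W_j$, on which $x$ is comparable to $\Lambda_j=N_j^{2n\alpha}$. For large $i<j$, expand $(x-y)^{-1}=\sum_ry^rx^{-r-1}$ in \eqref{CD} for $x\in W_j$, $y\in W_i$. This writes the kernel as a sum of rank one kernels, and \eqref{Kbound} gives
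\[
\|\mathbf 1_{W_j}K\mathbf 1_{W_i}\|_1\le C(\Lambda_i/\Lambda_j)^{(1-\kappa)/2}.
\]
The sum $\delta(j_1)$ of these norms over $j_1\le i<j$ tends to zero as $j_1\to\infty$. Deleting the off-diagonal blocks of the kernel makes the windows independent. By Lemma \ref{lem:TV}, for large $j_1$ and every $j_2>j_1$,
\[
\PP\Big(\bigcap_{j=j_1}^{j_2}\mathcal E_j^c\Big)\le\prod_{j=j_1}^{j_2}(1-\PP(\mathcal E_j))+C\delta(j_1).
\]
Let $j_2\to\infty$ and then $j_1\to\infty$. It follows that almost surely infinitely many $\mathcal E_j$ occur.

On the $j$-th window, $h$ differs from $Y_{N_j}$ by a smooth average of $h$. By \eqref{linbound}, each exponential moment of this average is bounded uniformly in $j$. So it is almost surely $o(\ln j)$, by the Borel--Cantelli lemma. Consequently there are almost surely arbitrarily large $u$ with
\[
h(u)\ge\ln u-\big(\tfrac14+2\epsilon\big)\ln\ln u .
\]
If $u_k\le u<u_{k+1}$, then $h(u_{k+1})-\pi\le h(u)\le h(u_k)$, and $k\sim u$ by \eqref{LILup}. Since $\epsilon$ is arbitrary, this gives the lower bound in \eqref{LIL} and completes the proof of Theorem \ref{thm:LIL}. \qed

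\appendix
\section{The tail bound for the CUE}\label{app}
We prove Lemma \ref{lem:tail} by the barrier method for branching random walks (see \cite{Aid}), which was applied to the circular ensembles in \cite{CMN}.

\subsection*{Random walk estimates}
Let $\Sigma_l$, with $\Sigma_0=0$, be the partial sums of independent centred variables whose variances lie between two positive constants and whose third absolute moments are bounded. Then
\begin{equation}\label{B12}
\PP(\Sigma_r\in[a,a+1])\le Cr^{-1/2},\qquad \PP\big(\max_{l\le r}\Sigma_l\le a\big)\le C(1+|a|)r^{-1/2}.
\end{equation}
The first bound follows from the Berry--Esseen theorem. The second follows from its analogue for maxima \cite{Arak}: the distribution function of $\max_{l\le r}\Sigma_l/\sqrt{\Var\Sigma_r}$ differs from that of the modulus of a standard normal variable by at most a constant times the Lyapunov ratio. We also have, for fixed $C_1$,
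\begin{equation}\label{B3}
\PP\big(\Sigma_l\le C_1\ln(2+l)\text{ for all }l\le r\big)\le Cr^{-1/2}.
\end{equation}
Indeed, suppose that the maximum is attained at time $l$, so that it lies in $[0,C_1\ln(2+l)]$. Apply the second bound of \eqref{B12} to the first third of $[0,l]$, to the reversed last third, and to $[l,r]$. Apply the first bound to the middle third. This gives $C\ln^2(2+l)(1+l)^{-3/2}(1+r-l)^{-1/2}$, and the sum over $l$ is $O(r^{-1/2})$.

\subsection*{Proof of Lemma \ref{lem:tail}}
We use the Killip--Nenciu model \cite{KN}; see also \cite[Section 2]{CMN} and \cite[Section 1.1]{PZ}. Let $\gamma_k$, $k\ge0$, be independent rotation invariant variables in the unit disc with $|\gamma_k|^2\sim\mathrm{Beta}(1,k+1)$. Define
\[
\varphi_0=0,\qquad\varphi_{k+1}(\theta)=\varphi_k(\theta)+\Im\ln\big(1-\gamma_k\e^{i((k+1)\theta-2\varphi_k(\theta))}\big).
\]
Then $(k+1)\theta-2\varphi_k(\theta)$ is increasing in $\theta$, and there is a coupling in which $|X_N(-\theta)-\varphi_{N-1}(\theta)|\le\pi/2$ for all $\theta$. For fixed $\theta$ the increments in $k$ are independent, with moment generating function
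\begin{equation}\label{mgf}
\frac{\Gamma(k+2)^2}{\Gamma(k+2+i\lambda/2)\Gamma(k+2-i\lambda/2)}=\exp\Big(\frac{\lambda^2}{4(k+1)}+O\big((k+1)^{-2}\big)\Big),
\end{equation}
uniformly for complex $\lambda$ near $2$.

Let $j_*=\lfloor\log_2(N-1)\rfloor$, $k_j=2^j$ for $j<j_*$, and $k_{j_*}=N-1$. Put $W_j=\varphi_{k_j}-\ln k_j$. Let $j_0\ge0$ be the least integ such that $2^{-j_0}\le|b|$, and take $N$ so large that $j_*\ge8j_0+16$. Define
\[
\beta_j=0\quad(j\le j_*/2),\qquad \beta_j=\ln(j_*-j+1)-\tfrac34\ln j_*\quad(j>j_*/2).
\]
Then $\beta_i-\beta_j\le\ln(1+j-i)$ for $i<j$, and $\ln k_{j_*}+\beta_{j_*}=m(N)+O(1)$. Let $b_j$ be the $2^{-j}$-neighborhood of the arc $-b$. After changing $y$ by an absolute constant, it suffices to bound the probability that $\sup_{b_j}W_j>y+\beta_j$ for some $j\in[j_0,j_*]$.

Suppose that $j$ is the first such index. Since $W_j'\le k_j$, there is an interval of length $1/k_j$ in $b_{j-1}$ on which
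\begin{equation}\label{cross}
W_i\le y+\beta_i\quad(j_0\le i<j),\qquad W_j>y+\beta_j-1 .
\end{equation}
By Markov's inequality, this has probability at most $C|b|k_j$ times the probability of \eqref{cross} at one fixed $\theta$.

Let $\hat\PP$ be the law weighted by $\e^{2\varphi_{k_j}(\theta)}$. By \eqref{mgf}, the normalizing constant is $O(k_j)$. Under $\hat\PP$, the sequence $W_i(\theta)$, $i\le j$, differs by a bounded deterministic sequence from a walk of the kind considered above. Hence the index $j$ contributes at most $C|b|\,\e^{-2y-2\beta_j}\pi_j$, where
\[
\pi_j=\sup_{a\ge-1}\hat\PP\big(W_i\le y+\beta_i\ (j_0\le i<j),\ \ W_j-y-\beta_j\in[a,a+1]\big).
\]
For $j\le4j_0+4$ we have $\beta_j=0$ and $\pi_j\le C(1+j)^{-1/2}$, and the sum of these $\pi_j$ is $O(1+\sqrt{j_0})$. For larger $j$, apply the second bound of \eqref{B12} on $[j_0,j/3]$, conditionally on $W_{j_0}$. Apply \eqref{B3} to the reversed walk $W_{j-l}-W_j$, $l\le j/3$, and the first bound of \eqref{B12} to the middle third. This gives
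\[
\pi_j\le C\big(1+|y|+\sqrt{j_0}\big)j^{-3/2}.
\]
Since $\sum_{j=1}^{j_*}\e^{-2\beta_j}j^{-3/2}$ is bounded uniformly in $j_*$, the lemma follows. \qed

\end{document}
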